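\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainThm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Well-posedness of the Unregularized KWC System\\ with Three-Dimensional Crystalline Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
In three dimensions the orientation of a crystal is a rotation, and the Kobayashi--Warren--Carter (KWC) system couples a heat equation to a weighted total variation flow with values in the sphere of unit quaternions. We study this system with unknown-dependent mobilities and with no viscous or pseudo-parabolic term. Every Lipschitz initial orientation generates a unique local solution. The solution is global, however large the initial gradient, if the initial orientations lie within a rotation of $30^\circ$ from a reference orientation. Without a restriction on the range, breakdown in finite time can occur. For constant mobilities we obtain global Lipschitz solutions of the $1$-harmonic map flow under a condition on the range alone. The proofs rest on a Hardy-type inequality that absorbs the curvature of the target, and on a logarithmic trace inequality for the angular velocity.

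\medskip
\noindent
{\small Keywords: KWC system, $1$-harmonic map flow, global existence, uniqueness, breakdown.\\
AMS Subject Classification: 35K67, 35K51, 58E20, 74N20.}

\section{Introduction}

The Kobayashi--Warren--Carter (KWC) model \cite{KWC} describes a polycrystal by an orientation order and an orientation. In the plane, the orientation is an angle. In space it is a rotation, which is represented by a unit quaternion \cite{KW,PBG}. The analysis of the model meets two obstacles.
(i) \emph{Mobilities:} the velocity and the singular flux both carry coefficients that depend on the unknown, which defeats the usual monotonicity proof of uniqueness.
(ii) \emph{Curvature:} the space of rotations is positively curved, which produces a quadratic source for the gradient, while the total variation flow has no smoothing effect to oppose it.

This article treats both obstacles for the gradient flow of the unmodified energy
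\begin{equation}\label{FE}
\F(\eta,u):=\frac12\int_\Omega|\nabla\eta|^2\,dx+\int_\Omega\widehat g(\eta)\,dx+\int_\Omega\alpha(\eta)|\nabla u|\,dx .
\end{equation}
Let $N\in\{1,2,3\}$, and let $\Omega\subset\R^N$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $n$. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. Let $\Sp^m\subset\R^{m+1}$ be the unit sphere, $m\ge1$. The system is
\begin{align*}
\mbox{(S)}:\quad&
\begin{cases}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|\nabla u|=0\ \mbox{ in }Q,\\
\partial_n\eta=0\ \mbox{ on }\Sigma,\qquad \eta(0)=\eta_0,
\end{cases}\\[1ex]
&\begin{cases}
\displaystyle\alpha_0(\eta)\partial_tu-\diver\Bigl(\alpha(\eta)\frac{\nabla u}{|\nabla u|}\Bigr)=\alpha(\eta)|\nabla u|\,u\ \mbox{ in }Q,\\[1.5ex]
\alpha(\eta)\frac{\nabla u}{|\nabla u|}\,n=0\ \mbox{ on }\Sigma,\qquad u(0)=u_0 .
\end{cases}
\end{align*}
Here $\eta:Q\to[0,1]$ is the orientation order, $u:Q\to\Sp^m$ is the orientation, $\alpha_0$ and $\alpha$ are positive mobilities, and $g=\widehat g\,'$. The case $m=3$ is the quaternion model. The case $m=1$, with $u=(\cos\theta,\sin\theta)$, is the planar one. If $\alpha_0=\alpha=1$, the second equation is the $1$-harmonic map flow.

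For a scalar angle, solutions were constructed in $BV$ by Moll, Shirakawa and Watanabe \cite{MS,MSW17}. Uniqueness has been obtained after modifications of the model, such as adding a Dirichlet energy for the angle or making $\alpha_0$ independent of $\eta$; see \cite{IKY} and the account in \cite{AMS}. Antil, Mizuno and Shirakawa \cite{AMS}, whose paper is our starting point, kept the energy and both mobilities. They obtained well-posedness by adding the pseudo-parabolic terms $-\mu^2\Delta\partial_t\eta$ and $-\nu^2\Delta\partial_t\theta$. For the quaternion model, existence was proved in \cite{MSW23} with an added Dirichlet energy and a restriction on the range of $u_0$. The related paper \cite{MSWu} also concerns existence and uniqueness for three-dimensional orientations; we have not been able to consult it.

Obstacle (ii) is already present in the $1$-harmonic map flow. Local solvability goes back to \cite{GKY}, and $BV$ solutions with values in a hyperoctant were constructed in \cite{GMM}. The closest result to ours is due to Giacomelli, \L asica and Moll \cite{GLM}. They prove uniqueness of Lipschitz solutions, and local existence on convex domains. Their solutions are global if the target has nonpositive curvature, or if the datum is so small that the solution becomes constant within the local existence time. For spheres, the admissible range therefore shrinks as the Lipschitz constant grows. This excludes polycrystals, in which a fixed misorientation is concentrated in thin layers.

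We prove the following results.
\begin{description}
\item[Main Theorem 1.] Local existence for all Lipschitz orientations, and global existence for those with values in a spherical cap of radius $\pi/12$.
\item[Main Theorem 2.] Uniqueness and continuous dependence, with no restriction on the range.
\item[Main Theorem 3.] A criterion for breakdown, and an example in which breakdown occurs.
\end{description}
For $m=3$, a cap of radius $\pi/12$ consists of the rotations within $30^\circ$ of a given one, so it allows misorientations of up to $60^\circ$. To our knowledge these are the first well-posedness results for the unregularized quaternion model in several space dimensions, and the global result is new even for the $1$-harmonic map flow. The domain need not be convex. For $m=1$ the solution is always global.

Two observations drive the proofs. First, the curvature term in the equation for $|\nabla u|$ vanishes exactly where the diffusion of $|\nabla u|$ degenerates, namely where $\nabla u$ has rank one. The two vanish at matching rates, and Lemma \ref{L:hardy} absorbs the former into the latter. Second, uniqueness seems to require $\partial_tu\in L^3(\Omega)$ when $N=3$, whereas only $L^2(\Omega)$ is available. Lemma \ref{L:trace} shows that the local energy inequality can replace this integrability, with a loss that is just small enough for Osgood's argument.

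Several tools are borrowed. Convex functions on a small range are classical for harmonic maps \cite{HKW} and for the $p$-harmonic flow with $p>1$ \cite{FR}. We also use the iteration of Alikakos \cite{Ali}, Kaplan's Hilbert transform in time \cite{Kap}, and Yudovich's uniqueness method for slowly growing $L^q$-norms \cite{Yud}. Rotationally symmetric breakdown of the $1$-harmonic flow under Dirichlet conditions is known from \cite{GK,GM}. We do not treat initial orientations with jumps, and we do not claim that $\pi/12$ is optimal.

\medskip
\noindent
{\bf Outline:}
Section 2 fixes notation and recalls known facts. The Main Theorems are stated in Section 3. Section 4 contains the estimates for an approximating problem, and Section 5 completes the proofs.

\section{Preliminaries}

\noindent
\underline{\textbf{\textit{Basic notations.}}}
We write $r\wedge s$ and $r\vee s$ for the minimum and maximum, $[r]^+:=r\vee0$, and $|\cdot|_X$ for the norm of a space $X$. For scalar and vector-valued functions alike, we let
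\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W_0:=\{z\in H^2(\Omega)\,|\,\partial_nz=0\mbox{ on }\Gamma\}.
\]
The norm of $L^q(\Omega)$ for the normalized measure $dx/|\Omega|$ is denoted by $\|\cdot\|_q$; it is nondecreasing in $q$. Matrices carry the Frobenius norm, and repeated indices are summed from $1$ to $N$.

\bigskip
\noindent
\underline{\textbf{\textit{Notations for sphere-valued maps.}}}
The geodesic distance on $\Sp^m$ is $\dist$. For $L\ge0$ and $v\in C(\overline\Omega;\Sp^m)$, we set
\[
\delta_L(v):=\min\Bigl\{\max_{\overline\Omega}\dist(v,p)\ \Big|\ p:\overline\Omega\to\Sp^m\mbox{ is $L$-Lipschitz}\Bigr\}.
\]
This quantity is continuous under uniform convergence. By mollification, $\delta_L\to0$ as $L\to\infty$, uniformly on equicontinuous families.

For a tangent field $Y$ along a smooth map $u$, let $D_iY$ be the tangential part of $\partial_iY$. Then $D_i\partial_ku=D_k\partial_iu$, and
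\begin{equation}\label{curv}
D_kD_iY-D_iD_kY=(\partial_iu\cdot Y)\partial_ku-(\partial_ku\cdot Y)\partial_iu .
\end{equation}

\medskip
\noindent
\underline{\textbf{\textit{A growth function.}}}
Define $\Theta(q):=1$ for $1\le q\le e$, and $\Theta(q):=(\log q)\,\Theta(\log q)$ for $q>e$. This function is continuous and nondecreasing. Induction gives $\Theta(q)\le q$, and hence $\Theta(q)\le1\vee\log^2q$. The substitution $q=e^r$ shows that $1/(q\Theta(q))$ has the same integral over $[1,e]$, $[e,e^e]$, and so on. Thus
\begin{equation}\label{osg}
\int_1^\infty\frac{dq}{q\Theta(q)}=\infty .
\end{equation}
We shall use Chebyshev's inequality in the following form:
\begin{equation}\label{cheb}
|f|_{L^q(Q)}\le\lambda\quad\Longrightarrow\quad\iint_{\{|f|>e^2\lambda\}}|f|\le e^2\lambda\,e^{-2q}.
\end{equation}

\medskip
\noindent
\underline{\textbf{\textit{Known facts on parabolic equations.}}}
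Let $e^{t\Delta}$ be the Neumann heat semigroup.
\begin{itemize}
\item[(F1)] By the Gaussian bounds for its kernel (cf. \cite[Chapter IV]{LSU}), there is $C=C(\Omega)$ such that
\[
|\nabla^je^{t\Delta}f|_{L^\infty(\Omega)}\le C(1\wedge t)^{-\frac j2-\frac N{2r}}\|f\|_r,\qquad j=0,1,2,\quad 1\le r\le\infty,\quad t>0 .
\]
\item[(F2)] If $2\le q<\infty$ and $z(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$, then
\[
|\partial_tz|_{L^q(Q)}\le Cq|f|_{L^q(Q)},\qquad |z|_{L^q(0,T;W^{2,q}(\Omega))}\le C_q|f|_{L^q(Q)},
\]
with $C$ independent of $q$. The factor $q$ comes from the weak type $(1,1)$ bound \cite{HP}, by Marcinkiewicz interpolation and duality.
\item[(F3)] Let $\Phi$ be a smooth even function on $\R$ such that $\Phi''$ is positive, and constant outside a bounded set. Every vector-valued weak solution of $\partial_tv=\diver(\Phi'(|\nabla v|)\nabla v/|\nabla v|)$ in the unit parabolic cylinder has a H\"older continuous gradient in the half cylinder. The exponent and the H\"older norm are controlled by $\Phi$, the dimensions and the $L^2$-norm of $\nabla v$ (cf. \cite[Chapters VIII, IX]{DiB}, \cite{OSS}).
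\end{itemize}

\section{Main results}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $g,\alpha_0,\alpha\in C^\infty(\R)$, the functions $\alpha_0,\alpha$ are positive, $g(0)\le0\le g(1)$, and $\alpha'(0)\le0\le\alpha'(1)$.
\item[(A2)] $\eta_0\in W_0\cap W^{2,\infty}(\Omega)$ with $0\le\eta_0\le1$, and $u_0\in W^{1,\infty}(\Omega;\Sp^m)$.
\end{itemize}

\begin{definition}
A pair $[\eta,u]$ is a \emph{solution} to (S) on $[0,T]$ if the following conditions hold.
\begin{itemize}
\item[(S0)] $\eta\in W^{1,2}(0,T;H)\cap L^2(0,T;W_0)$, $0\le\eta\le1$, $u\in W^{1,2}(0,T;H)$, $|u|=1$, and
\begin{equation}\label{class}
\sup_{q\ge1}\ q^{-1}|\nabla u|_{L^\infty(0,T;L^q(\Omega))}<\infty .
\end{equation}
\item[(S1)] $\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|\nabla u|=0$ a.e. in $Q$.
\item[(S2)] There is a measurable $Z=(Z_1,\dots,Z_N)$, $Z_i:Q\to\R^{m+1}$, with $|Z|\le1$, $Z_i\cdot u=0$ and $Z:\nabla u=|\nabla u|$ a.e., such that for a.e. $t$ and all $\varphi\in V$,
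\[
\int_\Omega\bigl(\alpha_0(\eta)\partial_tu\cdot\varphi+\alpha(\eta)Z:\nabla\varphi\bigr)\,dx=\int_\Omega\alpha(\eta)|\nabla u|\,u\cdot\varphi\,dx .
\]
\item[(S3)] $[\eta(0),u(0)]=[\eta_0,u_0]$.
\end{itemize}
\end{definition}

Condition \eqref{class} says that $\nabla u$ is exponentially integrable. By (S0), $u$ is continuous on $\overline Q$. By (F1) with $r=4$, $\nabla\eta$ is bounded.

\begin{mainThm}[Existence and regularity]\label{MT1}
Assume (A1) and (A2). Then (S) has a solution on $[0,T]$ for some $T>0$, and
\begin{equation}\label{reg}
|\nabla u|_{L^\infty(0,T;L^q(\Omega))}\le C\,\Theta(q)\quad\mbox{for all }q\ge1,
\end{equation}
with $C$ independent of $q$. If $\alpha$ is constant, then $\nabla u\in L^\infty(Q)$. Moreover, $T<\infty$ can be taken arbitrarily large if
\begin{equation}\label{cap}
\dist(u_0(x),p_0)\le\frac\pi{12}\quad\mbox{for some }p_0\in\Sp^m\mbox{ and all }x\in\Omega,
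\end{equation}
and also if $m\wedge N=1$.
\end{mainThm}

\begin{mainThm}[Uniqueness and continuous dependence]\label{MT2}
Assume (A1) and (A2). On any interval $[0,T]$, (S) has at most one solution, and this solution satisfies \eqref{reg}. If $[\wt\eta,\wt u]$ is a solution with data $[\wt\eta_0,\wt u_0]$ as in (A2), then
\begin{equation}\label{dep}
\sup_{0\le t\le T}\bigl(|(\eta-\wt\eta)(t)|_H^2+|(u-\wt u)(t)|_H^2\bigr)\le\varpi\bigl(|\eta_0-\wt\eta_0|_{L^\infty(\Omega)}^2+|u_0-\wt u_0|_H^2\bigr),
\end{equation}
where $\varpi(s)\to\varpi(0)=0$ as $s\downarrow0$. The function $\varpi$ depends on the two solutions only through bounds for the norms in (A2) and \eqref{class}.
\end{mainThm}

Thus the solution has a maximal interval of existence $[0,T_{\max})$.

\begin{mainThm}[Breakdown]\label{MT3}
Assume (A1) and (A2).
\begin{itemize}
\item[(I)] If $T_{\max}<\infty$, then $\limsup_{t\uparrow T_{\max}}\delta_L(u(t))\ge\pi/12$ for every $L$. In particular, the maps $u(t)$, $t<T_{\max}$, are not equicontinuous.
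\item[(II)] If $\Omega$ is the unit disc and $m\ge2$, there are data for which $T_{\max}<\infty$.
\end{itemize}
\end{mainThm}

\section{Approximating method}

For small $\eps\in(0,10^{-2}]$, choose $u_0^\eps\in C^\infty(\overline\Omega;\Sp^m)$ with $\partial_nu_0^\eps=0$, uniformly Lipschitz, and converging to $u_0$ uniformly and in $V$. To construct it, mollify $u_0$, compose with a smooth map that collapses a thin collar of $\Gamma$ along the normals, and normalize. These operations preserve \eqref{cap}. We consider the following problem.

\medskip
\noindent
(AP)$_\eps$: With $w:=\sqrt{\eps^2+|\nabla u|^2}$ and $Z:=\nabla u/w$, find $[\eta,u]$ such that
\begin{gather}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)w=0,\label{AP1}\\
\alpha_0(\eta)\partial_tu-\diver(\alpha(\eta)Z)=\alpha(\eta)(Z:\nabla u)\,u,\label{AP2}\\
\partial_n\eta=0,\quad\partial_nu=0\ \mbox{ on }\Gamma,\qquad[\eta(0),u(0)]=[\eta_0,u_0^\eps].\nonumber
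\end{gather}
Let $T^\eps$ be the maximal existence time given by Lemma \ref{L:loc} below.

\begin{theorem}[Uniform estimates]\label{T:AP}
Let $T>0$, $L\ge0$ and $0<t_*\le T\wedge T^\eps$. Suppose that $m\wedge N=1$, or that $\delta_L(u(t))\le\pi/12$ for all $t<t_*$. Then $t_*<T^\eps$, and
\begin{equation}\label{est1}
|\nabla\eta(t)|_{L^\infty(\Omega)}\le C,\qquad\|w(t)\|_q\le C\Theta(q)\qquad(t\le t_*,\ q\ge1).
\end{equation}
If $\alpha$ is constant, then $w\le C$. Furthermore, every bounded $\chi\in H^1(\R\times\Omega)$ satisfies
\begin{equation}\label{est2}
\int_0^{t_*}\!\!\int_\Omega|\partial_tu|^2\chi^2\le C\iint_{\R\times\Omega}\bigl(|\nabla\chi|^2+\chi^2+|\chi\partial_t\chi|\bigr)+C\int_0^{t_*}\!\!\int_\Omega w|\chi\partial_t\chi| .
\end{equation}
The constant $C$ depends only on $T$, $L$, $\Omega$, $m$, the functions in (A1) and bounds for the norms in (A2).
\end{theorem}

Throughout this section, $C$ denotes constants of this kind. In particular they do not depend on $\eps$ or $q$. The proof of Theorem \ref{T:AP} requires four lemmas.

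\begin{lemma}\label{L:loc}
(AP)$_\eps$ has a solution on a maximal interval $[0,T^\eps)$. It is continuous in time with values in $C^1(\overline\Omega)$, and smooth for $t>0$. It satisfies $0\le\eta\le1$, $|u|=1$, and
\begin{equation}\label{energy}
\int_0^t\!\!\int_\Omega\bigl(|\partial_t\eta|^2+\alpha_0(\eta)|\partial_tu|^2\bigr)+\F_\eps(\eta(t),u(t))=\F_\eps(\eta_0,u_0^\eps),
\end{equation}
where $\F_\eps$ is \eqref{FE} with $w$ in place of $|\nabla u|$. Condition \eqref{cap} is preserved in time. If $T^\eps<\infty$, then $w$ is unbounded.
\end{lemma}

\begin{proof}
The principal coefficients of \eqref{AP2} are positive multiples of $\delta_{ik}I-Z_i\otimes Z_k$. They are symmetric and satisfy the Legendre condition, because $|Z|<1$. Since $Zn=0$ on $\Gamma$, the Neumann condition is the associated conormal condition. Hence the $L^r$-theory of quasilinear parabolic systems applies with $r>N+2$ \cite[Chapters 5, 6]{PS}. It gives a maximal solution, which is smooth for $t>0$ by Schauder estimates.

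The constants $0$ and $1$ are a subsolution and a supersolution of \eqref{AP1}. The functions $y=|u|^2-1$ and $y=u\cdot p_0$ solve
\[
\alpha_0\partial_ty-\diver(\alpha w^{-1}\nabla y)=j\,\alpha w^{-1}|\nabla u|^2y,\qquad\partial_ny=0,
\]
with $j=2$ and $j=1$, respectively. The maximum principle gives the assertions on the ranges. Testing with $\partial_t\eta$ and $\partial_tu$ gives \eqref{energy}.

Suppose that $T^\eps<\infty$ and $w$ is bounded. By (F2), $\eta$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$. Also $\partial_tu-\diver((\alpha/\alpha_0)Z)$ is bounded. Near $\Gamma$, we pass to normal coordinates and reflect evenly. This gives an interior system of the same form, relative to a Lipschitz metric. We modify $\sqrt{\eps^2+s^2}$ for large $s$, beyond the range of $|\nabla u|$, to a function $\Phi$ as in (F3).

On a backward parabolic cylinder of radius $R$, let $v$ solve the homogeneous system with frozen coefficients and the same parabolic boundary values as $u$. Testing with $u-v$ shows that the mean of $|\nabla u-\nabla v|^2$ is $O(R^2)$. After a linear change of variables and scaling, (F3) applies to $v$. So the mean square oscillation of $\nabla u$ on the cylinder of radius $\rho\ll R$ is
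\[
O\bigl((\rho/R)^{2\gamma}+(R/\rho)^{N+2}R^2\bigr)\quad\mbox{for some }\gamma>0 .
\]
We take $\rho=R^{1+1/(N+2)}$. By Campanato's criterion, $\nabla u$ is uniformly H\"older continuous on $[T^\eps/2,T^\eps)\times\overline\Omega$. The linear $L^r$-theory then bounds $\partial_tu$ and $\nabla^2u$ in $L^r$ up to $T^\eps$. So the solution can be continued, which is a contradiction.
\end{proof}

Let $\beta$ be a primitive of $\alpha'/\alpha_0$ with $\min_{[0,1]}\beta=0$. Put $a:=\alpha(\eta)/\alpha_0(\eta)$, $b:=\beta(\eta)$ and $h:=1+|\nabla\eta|$. Then
\begin{equation}\label{ab}
\partial_tu=aD_iZ_i+\partial_ib\,Z_i,\qquad|\partial_tb-\Delta b|\le C(w+h^2),\qquad\partial_nb=0 .
\end{equation}
We also introduce
\begin{gather*}
\ell:=\log w,\qquad\zeta:=\eps/w,\qquad G:=(Z_i\cdot Z_k)_{i,k},\qquad A:=I-G,\\
E:=\sum_{i,k}|D_iZ_k|^2+|\nabla\zeta|^2,\qquad S_0:=(\tr G)^2-|G|^2,\qquad S:=1-|G|^2-\zeta^4 .
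\end{gather*}
Note that $\tr G+\zeta^2=1$, $0\le A\le I$, $|\nabla A|\le C\sqrt E$, and $An=n$ on $\Gamma$. If $m\wedge N=1$, then $G$ has rank at most one, and $S_0=0$.

\begin{lemma}\label{L:boch}
For $t>0$, we have
\begin{equation}\label{boch}
\partial_tw=a\bigl[\diver(A\nabla\ell)+A\nabla\ell\cdot\nabla\ell-E+w^2S_0\bigr]+\partial_ka\,Z_k\cdot D_iZ_i+A\nabla\ell\cdot\nabla b+G:\nabla^2b,
\end{equation}
and
\begin{equation}\label{alg}
0\le S_0\le S\le\tfrac23+\zeta^2,\qquad SI\le2A,\qquad|\nabla S|^2\le8SE .
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of $D_i\partial_ku$ and the relation $|Z|^2+\zeta^2=1$ give
\[
D_kZ_i-D_iZ_k=\partial_i\ell\,Z_k-\partial_k\ell\,Z_i,\qquad Z_k\cdot D_iZ_k=\zeta^2\partial_i\ell .
\]
Consequently $Z_k\cdot D_kZ_i=(A\nabla\ell)_i$, and
\[
D_iZ_k\cdot D_kZ_i=\sum_{i,k}|D_iZ_k|^2-\bigl(|Z|^2|\nabla\ell|^2-G\nabla\ell\cdot\nabla\ell\bigr)=E-A\nabla\ell\cdot\nabla\ell .
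\]
By \eqref{curv},
\[
Z_k\cdot D_kD_iZ_i=\partial_i(Z_k\cdot D_kZ_i)-D_iZ_k\cdot D_kZ_i+w^2S_0 .
\]
Now \eqref{boch} follows from $\partial_tw=Z_k\cdot D_k\partial_tu$ and \eqref{ab}.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $G$, and let $\lambda_0:=\zeta^2$. These numbers are nonnegative with sum $1$, and $S=1-\sum_{i\ge0}\lambda_i^2=2\sum_{0\le i<k}\lambda_i\lambda_k$. The same sum without the index $0$ is $S_0$. Since $N\le3$, we have $S\le1-(1-\zeta^2)^2/3\le\frac23+\zeta^2$. Also $S\le1-\lambda_i^2\le2(1-\lambda_i)$ for each $i$, which gives $SI\le2A$.

Finally, $\partial_jS=-4(ZG,\zeta^3)\cdot(D_jZ,\partial_j\zeta)$, and the second factor is orthogonal to the unit vector $(Z,\zeta)$. The component of $(ZG,\zeta^3)$ orthogonal to $(Z,\zeta)$ has squared length
\[
\sum_{i\ge0}\lambda_i^3-\Bigl(\sum_{i\ge0}\lambda_i^2\Bigr)^2=\sum_{0\le i<k}\lambda_i\lambda_k(\lambda_i-\lambda_k)^2\le\frac S2 .\qedhere
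\]
\end{proof}

We next modify $w$ to remove the boundary term and the part $\Delta b$ of $G:\nabla^2b$. Differentiating $\partial_nu=0$ tangentially gives $\partial_nw\le K_\Gamma w$ on $\Gamma$, where $K_\Gamma\ge0$ bounds the curvatures of $\Gamma$. Fix $\psi\in C^\infty(\overline\Omega)$ with $\partial_n\psi=-2K_\Gamma$, and set
\[
U:=\bigl[e^\psi(w-b)-k_0\bigr]^+,\qquad k_0:=\bigl(1+\max_{[0,1]}\beta\bigr)\max_{\overline\Omega}e^\psi .
\]
Then $U\le e^\psi w\le U+C$. On $\{U>0\}$ we have $w\ge1\vee2b$, and hence $\partial_nU\le0$ at boundary points of this set. On $\{U>0\}$, put
\[
\Lambda:=\frac{A\nabla U\cdot\nabla U}{e^\psi wU}.
\]
For $q\ge4$ we define
\[
\phi:=U^{q/2}\sqrt S,\qquad\cR_q:=\int_\Omega aw\phi^2\,dx,\qquad\cD_q:=\int_{\{U>0\}}ae^\psi U^{q-1}\bigl(E+(q-2)\Lambda\bigr)\,dx .
\]
By \eqref{alg}, $\phi$ is Lipschitz in $x$, and
\[
|\nabla\phi|\le(e^\psi wU^{q-1})^{1/2}\Bigl(\sqrt{2E}+\frac q{\sqrt2}\sqrt\Lambda\Bigr).
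\]
The Cauchy--Schwarz inequality yields
\begin{equation}\label{gradphi}
\int_\Omega a\frac{|\nabla\phi|^2}w\,dx\le\Bigl(2+\frac{q^2}{2(q-2)}\Bigr)\cD_q .
\end{equation}
So the degenerate dissipation $\cD_q$ controls the \emph{full} gradient of $\phi$.

\begin{lemma}\label{L:diff}
Let $q\ge4$ and $t>0$. Let $b(t)=b^\flat+b^\sharp$, with $b^\flat,b^\sharp\in W_0\cap W^{2,\infty}(\Omega)$. Then
\begin{equation}\label{master}
\frac1q\frac d{dt}\int_\Omega U^q+\frac{199}{200}\cD_q\le\cR_q+C\int_\Omega(1+U)U^{q-2}\bigl(U+h^2+|\nabla^2b^\flat|+q|\nabla b^\sharp|^2\bigr).
\end{equation}
If $m\wedge N=1$, the term $\cR_q$ can be omitted.
\end{lemma}

\begin{proof}
We work on $\{U>0\}$. With $\xi:=\nabla U/(e^\psi w)$, we have
\[
\nabla\ell=\xi+\frac{\nabla b+b\nabla\psi}w-\nabla\psi,\qquad A\xi\cdot\xi\le\Lambda,\qquad A\xi\cdot\nabla U=U\Lambda .
\]
In particular $|A^{1/2}\nabla\ell|\le\sqrt\Lambda+Ch$. We insert the first identity and $G:\nabla^2b=\Delta b-A:\nabla^2b$ into \eqref{boch}. The derivatives of $1/w$ then occur only through $A\nabla\ell$. With $c:=a/w-1$, and by \eqref{ab},
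\begin{equation}\label{point}
\partial_t(w-b)\le a\bigl[\diver(A\xi)+\Lambda-E+w^2S_0\bigr]+cA:\nabla^2b+Ch\bigl(\sqrt E+\sqrt\Lambda+h\bigr)+Cw .
\end{equation}
We multiply by $e^\psi U^{q-1}$ and integrate. Since $A\xi\cdot n\le0$ on $\Gamma\cap\{U>0\}$,
\[
\int_\Omega ae^\psi U^{q-1}\bigl[\diver(A\xi)+\Lambda-E\bigr]\le-\cD_q+C\int_\Omega U^{q-1}h\sqrt\Lambda .
\]
Since $e^\psi w\le U+C$, the term with $S_0$ contributes at most $\cR_q+C\int_\Omega(1+U)U^{q-1}$.

In the term with $\nabla^2b^\sharp$ we integrate by parts. There is no boundary term, because $An\cdot\nabla b^\sharp=0$. We have $|c|\le C$, $|A\nabla c|\le C(h+\sqrt\Lambda)$ and $|A\nabla U|^2\le e^\psi wU\Lambda$. Thus this term is at most
\[
C\int_\Omega|\nabla b^\sharp|\Bigl\{U^{q-1}\bigl(h+\sqrt E+\sqrt\Lambda\bigr)+\bigl(qU^{q-1}\Lambda\bigr)^{1/2}\bigl(qwU^{q-2}\bigr)^{1/2}\Bigr\}.
\]
Young's inequality absorbs the factors $\sqrt E$ and $\sqrt\Lambda$ into $\cD_q/200$, and gives \eqref{master}.
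\end{proof}

The next lemma is the key to global existence. It does not use the equation.

\begin{lemma}[Hardy-type inequality]\label{L:hardy}
If $t>0$ and $\delta_L(u(t))\le\pi/12$, then
\[
\cR_4\le\frac{109}{110}\cD_4+C\int_\Omega U^3h^2\,dx .
\]
\end{lemma}

\begin{proof}
For $p\in\Sp^m$, let $\rho:=\dist(\cdot,p)$ and $F_p:=-\log\cos4\rho$. Since $\cos4\rho$ is a polynomial in $\cos\rho$, the function $F_p(v)$ is smooth in $(v,p)$ as long as $\rho<\pi/8$. The radial eigenvalue of its Hessian on $\Sp^m$ is $16+16\tan^24\rho$. The others equal $4\tan4\rho\cot\rho\ge16$. Hence, for tangent vectors $Y$,
\[
\mathrm{Hess}\,F_p(Y,Y)\ge16|Y|^2+(\mathrm{grad}\,F_p\cdot Y)^2 .
\]
Take an $L$-Lipschitz map $p(x)$ with $\dist(u,p)\le\pi/12$. Put $X:=(\mathrm{grad}\,F_{p(x)})(u(x))$ and $y:=(Z_i\cdot X)_{i=1}^N$. Then $|X|\le4\sqrt3$, $y\cdot n=0$ on $\Gamma$, and $|D_iZ_i|\le\sqrt{3E}$. Therefore
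\[
\diver y\ge w\bigl(16(1-\zeta^2)+|y|^2\bigr)-4\sqrt3\sqrt{3E}-C .
\]
Let $q=4$. We use the identity $\int_\Omega\diver(a\phi^2y)=0$, the inequality $2\phi|\nabla\phi||y|\le w\phi^2|y|^2+|\nabla\phi|^2/w$, and \eqref{gradphi}. Since $\zeta\le\eps$ on $\{U>0\}$, we obtain
\begin{equation}\label{h1}
16(1-\eps^2)\cR_4\le6\cD_4+4\sqrt3\int_\Omega a\phi^2\sqrt{3E}+C\int_\Omega\phi^2h .
\end{equation}
From $U\le e^\psi w$ we get
\[
a\phi^2\sqrt{3E}\le\sqrt{3S}\,(aw\phi^2)^{1/2}(ae^\psi U^3E)^{1/2},
\]
and $3S\le2+3\eps^2$ on $\{U>0\}$. As $\eps\le10^{-2}$, the middle term on the right of \eqref{h1} is at most $9.8\sqrt{\cR_4\cD_4}\le4.9(\cR_4+\cD_4)$. The last term is at most $0.05\,\cR_4+C\int_\Omega U^3h^2$. It follows that $11\cR_4\le10.9\,\cD_4+C\int_\Omega U^3h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:AP}]
All estimates are first made for $t<t_*$.

\emph{Step 1: the $L^4$-estimate.} We use \eqref{master} with $q=4$ and $b^\flat=0$, together with Lemma \ref{L:hardy} if $m\wedge N>1$. This gives
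\[
\frac d{dt}\int_\Omega U^4\le C\int_\Omega(U^4+h^8).
\]
The Gagliardo--Nirenberg inequality and $0\le\eta\le1$ give $\|\nabla\eta\|_8^8\le C|\eta|_{W^{2,4}(\Omega)}^4$. By (F2), applied to $\eta-\eta_0$,
\[
\int_0^t\!\!\int_\Omega h^8\le C+C\int_0^t\!\!\int_\Omega U^4 .
\]
Gronwall's lemma yields $\|w(t)\|_4\le C$. Since $\frac12+\frac N8\le\frac78$, (F1) now yields $h\le C$.

\emph{Step 2: the curvature term for general $q$.} By Step 1, H\"older's inequality and \eqref{gradphi},
\[
\cR_q\le C\|\phi\|_{8/3}^2,\qquad\|\nabla\phi\|_{8/5}^2\le Cq\cD_q,\qquad\|\phi\|_1^2\le\|U\|_{q/2}^q .
\]
We have $W^{1,8/5}(\Omega)\subset L^{24/7}(\Omega)$ and $8/3<24/7$. Interpolation and Young's inequality give a fixed exponent $K$ such that
\begin{equation}\label{sob}
\lambda\cR_q\le\tfrac12\cD_q+C(\lambda q)^K\|U\|_{q/2}^q\qquad\mbox{for all }\lambda\ge1,\ q\ge4 .
\end{equation}

\emph{Step 3: splitting of $b$.} Put $M(r,t):=1+\sup_{s\le t}\|U(s)\|_r$ and $k_q(t):=(\log q)M(\log q,t)$. By \eqref{ab},
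\[
b(t)=b(0)+\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad|f|\le C(1+U).
\]
Let $b^\sharp$ be the part of this integral where $t-s<q^{-4}$, and let $b^\flat:=b(t)-b^\sharp$. We apply (F1) with $r=4$ to $b^\sharp$, and with $r=\log q$ to $b^\flat$. Since $(q^{4})^{N/(2\log q)}=e^{2N}$, we get
\begin{equation}\label{split}
q|\nabla b^\sharp|^2\le C,\qquad|\nabla^2b^\flat|\le Ck_q(t).
\end{equation}

\emph{Step 4: iteration.} By \eqref{master}, \eqref{sob} and \eqref{split}, the function $Y:=\|U\|_q^q$ satisfies
\begin{equation}\label{ode}
Y'\le C_1q\bigl[Y+k_q\bigl(Y^{1-1/q}+Y^{1-2/q}\bigr)\bigr]+Cq^{K+1}\|U\|_{q/2}^q .
\end{equation}
Define
\[
B_q(t):=e^{C_1t}\Bigl(1+|U(0)|_{L^\infty(\Omega)}+2C_1\int_0^tk_q\,ds\Bigr)\quad(q\ge4),\qquad B_q:=B_4\quad(2\le q<4).
\]
This is nondecreasing in $q$. Put $\kappa_q:=1\vee\sup_t\|U(t)\|_q/B_q(t)$. Step 1 bounds $\kappa_q$ for $q\le4$. Let $q>4$. Wherever $Y\ge B_q^q$, the first term on the right of \eqref{ode} is at most $qYB_q'/B_q$, so that $(Y/B_q^q)'\le Cq^{K+1}\kappa_{q/2}^q$. Therefore
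\[
\kappa_q\le(Cq^{K+1})^{1/q}\kappa_{q/2}.
\]
Iterating, we obtain $\sup_q\kappa_q\le C$. In other words,
\begin{equation}\label{rec}
M(q,t)\le C_2\Bigl(1+\log q\int_0^tM(\log q,s)\,ds\Bigr),\qquad q\ge4 .
\end{equation}
Set $M_*(q):=\sup_te^{-2C_2t}M(q,t)\ge1$. By Step 1 and finitely many uses of \eqref{rec}, $M_*$ is bounded on each bounded interval, uniformly in $\eps$. For $q\ge4\vee e^{2C_2}$, \eqref{rec} gives
\[
M_*(q)\le C_2+\tfrac12(\log q)M_*(\log q)\le(\log q)M_*(\log q).
\]
By induction $M_*\le C\Theta$, which proves \eqref{est1}. If $\alpha$ is constant, then $b=0$, and we may replace $k_q$ by $1$. Then $B_q$ is independent of $q$, and $w\le C$.

\emph{Step 5: continuation.} Fix $\eps$. On $\{U>0\}$ we have $S\ge2\zeta^2(1-\zeta^2)\ge\eps^2/w^2$. Thus $(1+U)U^{q-2}\le2+C\eps^{-2}w\phi^2$. We use \eqref{master} with $b^\flat=0$, and \eqref{sob} with $\lambda=Cq\eps^{-2}$, to find
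\[
Y'\le CqY+C_\eps q^{2K+2}\bigl(1+\|U\|_{q/2}^q\bigr).
\]
The iteration of Step 4, with $B_q$ independent of $q$, shows that $w$ is bounded on $[0,t_*)\times\Omega$. By Lemma \ref{L:loc}, $t_*<T^\eps$.

\emph{Step 6: proof of \eqref{est2}.} Testing \eqref{AP2} with $\chi^2\partial_tu/\alpha(\eta)$, we have
\[
\int_\Omega\frac{\chi^2}a|\partial_tu|^2+\int_\Omega\chi^2\partial_tw\le C\int_\Omega|\chi||\partial_tu|\bigl(|\nabla\chi|+|\chi|\bigr).
\]
We apply Young's inequality and integrate by parts in time. The term at $t_*$ has the favorable sign. The term at $0$ is bounded by $C|\chi(0)|_H^2\le C\iint_{\R\times\Omega}|\chi\partial_t\chi|$.
\end{proof}

\section{Proofs of Main Theorems}

We call a solution on $[0,T]$ \emph{regular} if it satisfies \eqref{reg}, the inequality \eqref{est2} with $t_*=T$ and $w=|\nabla u|$, and
\begin{equation}\label{enineq}
\int_0^t\!\!\int_\Omega\bigl(|\partial_t\eta|^2+\alpha_0(\eta)|\partial_tu|^2\bigr)+\F(\eta(t),u(t))\le\F(\eta_0,u_0),\qquad0\le t\le T .
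\end{equation}
It will turn out that every solution is regular.

\subsection{Proof of Main Theorem \ref{MT1}}

\begin{lemma}\label{L:lim}
Let $T>0$.
\begin{itemize}
\item[(a)] If $\delta_L(u_0)<\pi/12$, there is a regular solution on some $[0,T_0]$, $0<T_0\le T$, such that $T_0=T$ or $\delta_L(u(T_0))=\pi/12$.
\item[(b)] If \eqref{cap} holds, or if $m\wedge N=1$, there is a regular solution on $[0,T]$.
\end{itemize}
In both cases the constants are those of Theorem \ref{T:AP}, and $\nabla u$ is bounded if $\alpha$ is constant.
\end{lemma}

\begin{proof}
We now attach the index $\eps$ to the solution of (AP)$_\eps$. In case (a), let $t_\eps$ be the supremum of the times $t<T\wedge T^\eps$ such that $\delta_L(u_\eps)\le\pi/12$ on $[0,t]$. For small $\eps$ we have $t_\eps>0$, and Theorem \ref{T:AP} gives $t_\eps<T^\eps$. So $t_\eps=T$ or $\delta_L(u_\eps(t_\eps))=\pi/12$. In case (b), Lemma \ref{L:loc} and Theorem \ref{T:AP} with $L=0$ give $T^\eps>T$, and we put $t_\eps:=T$.

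We extend $[\eta_\eps,u_\eps]$ as a constant in time from $t_\eps$ to $T$. By \eqref{energy} and \eqref{est1}, these functions are bounded in $W^{1,2}(0,T;H)\cap L^\infty(0,T;W^{1,4}(\Omega))$. Hence they are relatively compact in $C(\overline Q)$ \cite[Corollary 4]{Sim}. Along a subsequence, $t_\eps\to T_0$ and $[\eta_\eps,u_\eps]\to[\eta,u]$ uniformly. The alternative in (a) passes to the limit, and it implies $T_0>0$.

We may also assume that $Z_\eps\to Z$ weakly-$*$ in $L^\infty(Q)$ and $w_\eps\to\overline w$ weakly in $L^2(Q)$. Then $|Z|\le1$, $Z_i\cdot u=0$, and $Z:\nabla u\le|\nabla u|\le\overline w$. Let $t<T_0$. Testing \eqref{AP2} with $u_\eps-u$ gives
\[
\int_0^t\!\!\int_\Omega\alpha(\eta_\eps)Z_\eps:\nabla(u_\eps-u)\to0 .
\]
Since $0\le w_\eps-Z_\eps:\nabla u_\eps\le\eps$, we deduce $\int_0^t\int_\Omega\alpha(\eta)(\overline w-Z:\nabla u)=0$. Thus $\overline w=|\nabla u|=Z:\nabla u$ a.e. in $(0,T_0)\times\Omega$.

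By (F2), $\eta_\eps$ is bounded in $L^2(0,t_\eps;W_0)$. We can therefore pass to the limit in \eqref{AP1} and \eqref{AP2}, and obtain (S0)--(S3). All the estimates, including \eqref{enineq}, follow from weak convergence and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
For local existence, apply (a) with $L$ equal to the Lipschitz constant of $u_0$, so that $\delta_L(u_0)=0$. Global existence is (b).
\end{proof}

\subsection{Proof of Main Theorem \ref{MT2}}

For a function $\chi$ on $\R\times\Omega$, we put
\begin{gather*}
\tn\chi^2:=\iint_{\R\times\Omega}\Bigl(\bigl||\partial_t|^{1/2}\chi\bigr|^2+|\nabla\chi|^2+\chi^2\Bigr),\\
[\chi]:=\sup|\chi|+\sup_{x,\ s\ne t}\frac{|\chi(t,x)-\chi(s,x)|}{|t-s|^{1/2}},
\end{gather*}
where $|\partial_t|^{1/2}$ is defined by the Fourier transform in time. In this subsection, $C$ may depend on the bounds for the solutions under consideration, but not on $q$.

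\begin{lemma}[Logarithmic trace inequality]\label{L:trace}
If $[\eta,u]$ is a regular solution on $[0,T]$, then
\[
\iint_Q|\partial_tu|^2\chi^2\le Cq\Theta(q)\tn\chi^2+Ce^{-q/2}[\chi]^2\qquad\mbox{for all }q\ge2 .
\]
\end{lemma}

\begin{proof}
Let $j$ be the integer part of $q$. We take a smooth Littlewood--Paley decomposition in time, $\chi=\chi_0+\dots+\chi_j+\chi_{>j}$, in which $\chi_0$ contains the low frequencies. Then
\begin{gather*}
|\chi_{>j}|\le C2^{-j/2}[\chi],\qquad|\chi_k\partial_t\chi_k|\le C2^k[\chi]^2,\\
\sum_{k=0}^j\iint_{\R\times\Omega}\bigl(|\nabla\chi_k|^2+\chi_k^2+|\chi_k\partial_t\chi_k|\bigr)\le C\tn\chi^2 .
\end{gather*}
We apply \eqref{est2} to each $\chi_k$. In its last term we use \eqref{cheb} for $|\nabla u|$, with $\lambda=C\Theta(q)$. This gives
\[
\sum_{k=0}^j\iint_Q|\partial_tu|^2\chi_k^2\le C\Theta(q)\bigl(\tn\chi^2+2^je^{-2q}[\chi]^2\bigr).
\]
Now use $\chi^2\le2(j+1)\sum_{k\le j}\chi_k^2+2\chi_{>j}^2$ and $\partial_tu\in L^2(Q)$.
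\end{proof}

\begin{lemma}\label{L:stab}
The estimate \eqref{dep} holds if $[\eta,u]$ is a regular solution and $[\wt\eta,\wt u]$ is any solution.
\end{lemma}

\begin{proof}
Let $Z$ and $\wt Z$ be the fields in (S2). Put $\sigma:=\eta-\wt\eta$, $d:=u-\wt u$, and
\[
J(t):=|\sigma(t)|_H^2+|d(t)|_H^2,\qquad J_0:=|\sigma(0)|_{L^\infty(\Omega)}^2+|d(0)|_H^2 .
\]
The function
\[
\mathcal M:=(Z-\wt Z):\nabla d=\bigl(|\nabla u|-\wt Z:\nabla u\bigr)+\bigl(|\nabla\wt u|-Z:\nabla\wt u\bigr)
\]
is a sum of two nonnegative terms. Hence
\begin{equation}\label{lin}
\bigl||\nabla u|-|\nabla\wt u|-Z:\nabla d\bigr|\le\mathcal M .
\end{equation}
Fix $\tau\in(0,T]$ and $q\ge2$. We write $Q_\tau:=(0,\tau)\times\Omega$ and
\[
P:=J_0+e^{-q/2}+q\Theta(q)\int_0^\tau J\,dt .
\]
We shall prove that $J(\tau)\le CP$, with $C$ independent of $\tau$ and $q$.

\emph{Step 1: extension of $\sigma$.} By (S1), $\partial_t\sigma-\Delta\sigma+\sigma=f$, where
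\[
f:=\sigma-g(\eta)+g(\wt\eta)-\bigl(\alpha'(\eta)-\alpha'(\wt\eta)\bigr)|\nabla u|-\alpha'(\wt\eta)\bigl(|\nabla u|-|\nabla\wt u|\bigr).
\]
Put $\chi(t):=\int_0^{t\wedge\tau}e^{(t-s)(\Delta-1)}f(s)\,ds$ for $t>0$, and $\chi:=0$ for $t\le0$. On $Q_\tau$ we have $\sigma=\chi+\sigma^0$, where $\sigma^0(t):=e^{t(\Delta-1)}\sigma(0)$ satisfies
\begin{equation}\label{free}
\sup|\sigma^0|^2+\iint_Q|\nabla\sigma^0|^2\le CJ_0 .
\end{equation}
Since $f\in L^\infty(0,T;L^4(\Omega))$, (F1) gives $[\chi]\le C$ and $|\chi|\le Ce^{-|t|}$.

Let $\mathcal H$ be the Hilbert transform in time, with its sign chosen so that $\iint\partial_t\chi\,\mathcal H\chi=\iint||\partial_t|^{1/2}\chi|^2$. Put $\widehat\chi:=\chi+\mathcal H\chi$. The H\"older continuity and the decay of $\chi$ give $[\widehat\chi]\le C$. As $\mathcal H$ is a skew-adjoint isometry that commutes with derivatives,
\begin{equation}\label{kap}
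\tn{\widehat\chi}\le2\tn\chi,\qquad\tn\chi^2=\iint_{Q_\tau}f\widehat\chi .
\end{equation}
Also $|\chi(\tau)|_H^2\le2\tn\chi^2$, by the energy identity on $(\tau,\infty)$.

\emph{Step 2: the orientation order.} We test (S2) for $u$ with $\alpha'(\wt\eta)\widehat\chi d/\alpha(\eta)$. Since $u\cdot d=|d|^2/2$, and $\nabla\eta,\nabla\wt\eta$ are bounded,
\[
\Bigl|\int_\Omega\alpha'(\wt\eta)\widehat\chi\,Z:\nabla d\Bigr|\le C\int_\Omega\Bigl(|d|\bigl(|\nabla\widehat\chi|+|\widehat\chi|+|\partial_tu||\widehat\chi|\bigr)+|\nabla u||d|^2\Bigr).
\]
Together with \eqref{lin} and \eqref{kap}, this gives
\[
\tn\chi^2\le C\iint_{Q_\tau}\Bigl(\mathcal M+|d|\bigl(|\nabla\widehat\chi|+|\widehat\chi|+|\partial_tu||\widehat\chi|\bigr)+(1+|\nabla u|)\bigl(|d|^2+|\sigma||\widehat\chi|\bigr)\Bigr).
\]
We treat $|\partial_tu||\widehat\chi|$ by Lemma \ref{L:trace}, and $|\nabla u|$ by \eqref{cheb} with $\lambda=C\Theta(q)$. Using $\Theta(q)^2\le q\Theta(q)$ and Young's inequality, we obtain
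\begin{equation}\label{u1}
\tn\chi^2\le C\iint_{Q_\tau}\mathcal M+CP .
\end{equation}

\emph{Step 3: the orientation.} Define
\[
\wt\varrho:=\frac{\alpha_0(\eta)}{\alpha_0(\wt\eta)},\qquad\varrho:=\wt\varrho\,\frac{\alpha(\wt\eta)}{\alpha(\eta)} .
\]
Both are smooth functions of $(\eta,\wt\eta)$ that equal $1$ on the diagonal. Hence
\[
|\varrho-1|\le C|\sigma|,\qquad|\nabla\varrho|+|\nabla\wt\varrho|\le C(|\nabla\sigma|+|\sigma|).
\]
We test (S2) for $u$ with $\varrho d$, and for $\wt u$ with $\wt\varrho d$, and subtract. The two singular fluxes then have the same weight $\omega:=\varrho\alpha(\eta)=\wt\varrho\alpha(\wt\eta)$, and
\begin{multline*}
\int_\Omega\alpha_0(\eta)\bigl(\partial_td+(\varrho-1)\partial_tu\bigr)\cdot d+\int_\Omega\omega\mathcal M\\
\le\frac12\int_\Omega\omega\bigl(|\nabla u|+|\nabla\wt u|\bigr)|d|^2+C\int_\Omega|d|\bigl(|\nabla\sigma|+|\sigma|\bigr).
\end{multline*}
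Put $\Psi:=|\nabla u|+|\nabla\wt u|+|\partial_t\eta|$. Integration in time ggives
\[
|d(\tau)|_H^2+\iint_{Q_\tau}\mathcal M\le CJ_0+C\iint_{Q_\tau}\Bigl(\Psi|d|^2+|d|\bigl(|\nabla\sigma|+|\sigma|+|\partial_tu||\sigma|\bigr)\Bigr).
\]
By \eqref{class}, \eqref{reg} and (F2), we have $|\Psi|_{L^q(Q)}\le Cq\Theta(q)$. So \eqref{cheb} bounds the term with $\Psi$ by $CP$. In the remaining terms we write $\sigma=\chi+\sigma^0$, and use Lemma \ref{L:trace} and \eqref{free}. The result is
\begin{equation}\label{u2}
|d(\tau)|_H^2+\iint_{Q_\tau}\mathcal M\le CP+C\sqrt P\,\tn\chi .
\end{equation}

\emph{Step 4: Osgood's argument.} From \eqref{u1} and \eqref{u2} we get $\tn\chi^2\le CP$, and then $J(\tau)\le CP$. That is,
\begin{equation}\label{u3}
J(\tau)\le C\Bigl(J_0+e^{-q/2}+q\Theta(q)\int_0^\tau J\,dt\Bigr)\qquad(0\le\tau\le T,\ q\ge2).
\end{equation}
Since $J$ is bounded, it suffices to consider $J_0<s\le1$. Put $y(t):=s+\int_0^tJ$. Choose $C_*$, depending only on $T$ and $\Omega$, so that $q(t):=2\log(C_*/y(t))\ge2$. Taking $q=q(\tau)$ in \eqref{u3}, we find $J=y'\le Cq\Theta(q)y$. Hence $-q'\le Cq\Theta(q)$, and
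\[
\int_{q(T)}^{q(0)}\frac{dq}{q\Theta(q)}\le CT .
\]
As $s\downarrow0$ we have $q(0)\to\infty$, and \eqref{osg} forces $q(T)\to\infty$, at a rate that depends only on the constants. Since $J\le Cq^2e^{-q/2}$ and $q(t)\ge q(T)$, this proves \eqref{dep}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
Let $[\eta,u]$ be any solution on $[0,T]$. By \eqref{class}, the maps $u(t)$ are uniformly H\"older continuous. So there is $L$, controlled by \eqref{class}, with $\delta_L(u(t))\le\pi/24$ for all $t$. Lemma \ref{L:lim}\,(a) gives a regular solution on $[0,T_0]$ with the same data. By Lemma \ref{L:stab}, it coincides with $[\eta,u]$ there. As $\delta_L(u(T_0))<\pi/12$, we have $T_0=T$. Thus every solution is regular, and Lemma \ref{L:stab} applies to every pair of solutions.
\end{proof}

\subsection{Proof of Main Theorem \ref{MT3}}

\begin{proof}[Proof of (I)]
Suppose that the assertion fails for some $L$. After increasing $L$, we have $\sup_{t<T_{\max}}\delta_L(u(t))<\pi/12$. Apply Lemma \ref{L:lim}\,(a) with $T=T_{\max}+1$. The resulting solution has $T_0\le T_{\max}$ and equals $[\eta,u]$ on $[0,T_0)$. Therefore $\delta_L(u(t))\to\pi/12$ as $t\uparrow T_0$, which is a contradiction.
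\end{proof}

\begin{proof}[Proof of (II)]
Let $\eta_0$ be a constant that minimizes $\widehat g$ on $[0,1]$. With $r:=|x|$ and a small $\rho>0$, put
\[
u_0:=\Bigl(\frac xr\sin\theta_0,\ \cos\theta_0,\ 0\Bigr)\in\R^2\times\R\times\R^{m-2},\qquad\theta_0(r):=\pi\Bigl(1\wedge\frac r\rho\Bigr).
\]
Suppose that $T_{\max}>1$ for arbitrarily small $\rho$.

By uniqueness, the solution inherits the symmetry of the data under $O(2)\times O(m-2)$. So $\eta$ is radial, and $u$ has the same form as $u_0$, with a continuous angle $\theta(t,r)$ such that $\theta(t,0)=0$. The conditions on $Z$ in (S2) are convex, so we may average $Z$ over the group. It then has only two components, $z$ and $z_*$, which correspond to the components $\partial_r\theta$ and $r^{-1}\sin\theta$ of $\nabla u$. In the variable $s:=\log r\in(-\infty,0)$, (S2) gives
\begin{gather}
\partial_sz=-z+z_*\cos\theta+f,\qquad f:=\frac r{\alpha(\eta)}\bigl(\alpha_0(\eta)\partial_t\theta-z\,\partial_r\alpha(\eta)\bigr),\label{z1}\\
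z^2+z_*^2\le1,\qquad(z,z_*)=\frac{(\partial_s\theta,\sin\theta)}{|(\partial_s\theta,\sin\theta)|}\quad\mbox{where }\sin\theta\ne0 .\label{z2}
\end{gather}
Since $\int_\Omega|\nabla u_0|\le C\rho$, the inequality \eqref{enineq} provides a time $t\in(0,1)$ at which \eqref{z1} and \eqref{z2} hold, and
\[
\int_{-\infty}^0f^2\,ds+|u(t)-u_0|_H^2\le C\rho .
\]
We fix this time. Then $z$ is locally absolutely continuous in $s$.

We use the following observation twice. Suppose that, in some interval, $\partial_sz\le-\frac15+f$ a.e. on $\{z>c\}$. Over a subinterval of length $l$ on which $z>c$, the increment of $z$ is at most $-l/5+C\sqrt{\rho l}$. For small $\rho$ this is less than $\frac1{10}$ for all $l$, and less than $-2$ for $l=20$. Since $|z|\le1$, it follows that $z\le c+\frac1{10}$ at all points of the interval that are farther than $20$ from its left end.

The observation applies on $(-\infty,0)$ with $c=\frac45$, because $|z_*|\le\frac35$ on $\{z>\frac45\}$. So $z\le\frac9{10}$ everywhere.

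Since $u(t)$ is close to $u_0$ in $H$, the function $|\theta|$ attains a value $\theta_\rho<\pi$, with $\theta_\rho\to\pi$ as $\rho\downarrow0$. Changing the signs of $\theta,z,z_*,f$ if necessary, we may assume that $\theta$ attains it. Let $s_2$ be the first point where $\theta=\theta_\rho$, and let $s_1$ be the last earlier point where $\theta=2\pi/3$. On $(s_1,s_2)$, \eqref{z2} gives
\[
\partial_s\log\tan\frac\theta2=\frac z{\sqrt{1-z^2}}\le3 .
\]
Thus $s_2-s_1>20$ for small $\rho$. On the same interval, \eqref{z1} gives $\partial_sz\le-z-\frac12\sqrt{1-z^2}+f$. Hence the observation applies with $c=-\frac15$. We conclude that $z<0$, and so $\partial_s\theta<0$, just to the left of $s_2$. This contradicts the choice of $s_2$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ali} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

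\bibitem{AMS} H. Antil, D. Mizuno, K. Shirakawa, Well-posedness of a pseudo-parabolic KWC system in materials science, \emph{SIAM J. Math. Anal.} 56 (2024), 6422--6445.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{FR} A. Fardoun, R. Regbaoui, Heat flow for $p$-harmonic maps with small initial data, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 1--16.

\bibitem{GLM} L. Giacomelli, M. \L asica, S. Moll, Regular 1-harmonic flow, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 82.

\bibitem{GMM} L. Giacomelli, J. M. Maz\'on, S. Moll, The 1-harmonic flow with values in a hyperoctant of the $N$-sphere, \emph{Anal. PDE} 7 (2014), 627--671.

\bibitem{GM} L. Giacomelli, S. Moll, Rotationally symmetric 1-harmonic flows from $D^2$ to $S^2$: local well-posedness and finite time blowup, \emph{SIAM J. Math. Anal.} 42 (2010), 2791--2817.

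\bibitem{GKY} Y. Giga, Y. Kashima, N. Yamazaki, Local solvability of a constrained gradient system of total variation, \emph{Abstr. Appl. Anal.} (2004), 651--682.

\bibitem{GK} Y. Giga, H. Kuroda, On breakdown of solutions of a constrained gradient system of total variation, \emph{Bol. Soc. Parana. Mat.} 22 (2004), 9--20.

\bibitem{HP} M. Hieber, J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, \emph{Comm. Partial Differential Equations} 22 (1997), 1647--1669.

\bibitem{HKW} S. Hildebrandt, H. Kaul, K.-O. Widman, An existence theorem for harmonic mappings of Riemannian manifolds, \emph{Acta Math.} 138 (1977), 1--16.

\bibitem{IKY} A. Ito, N. Kenmochi, N. Yamazaki, A phase-field model of grain boundary motion, \emph{Appl. Math.} 53 (2008), 433--454.

\bibitem{Kap} S. Kaplan, Abstract boundary value problems for linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 20 (1966), 395--419.

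\bibitem{KW} R. Kobayashi, J. A. Warren, Modeling the formation and dynamics of polycrystals in 3D, \emph{Phys. A} 356 (2005), 127--132.

\bibitem{KWC} R. Kobayashi, J. A. Warren, W. C. Carter, A continuum model of grain boundaries, \emph{Phys. D} 140 (2000), 141--150.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{MS} S. Moll, K. Shirakawa, Existence of solutions to the Kobayashi--Warren--Carter system, \emph{Calc. Var. Partial Differential Equations} 51 (2014), 621--656.

\bibitem{MSW17} S. Moll, K. Shirakawa, H. Watanabe, Energy dissipative solutions to the Kobayashi--Warren--Carter system, \emph{Nonlinearity} 30 (2017), 2752--2784.

\bibitem{MSW23} S. Moll, K. Shirakawa, H. Watanabe, Existence of solutions to a phase-field model of 3D grain boundary motion governed by a regularized 1-harmonic type flow, \emph{J. Nonlinear Sci.} 33 (2023).

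\bibitem{MSWu} H. Watanabe et al., Existence and uniqueness results for phase-field systems of grain boundary motion with 3D-crystalline orientation, as cited in arXiv:2612.04984.

\bibitem{OSS} J. Ok, G. Scilla, B. Stroffolini, Regularity theory for parabolic systems with Uhlenbeck structure, \emph{J. Math. Pures Appl.} 182 (2024), 116--163.

\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{PBG} T. Pusztai, G. Bortel, L. Gr\'an\'asy, Phase field theory of polycrystalline solidification in three dimensions, \emph{Europhys. Lett.} 71 (2005), 131--137.

\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Yud} V. I. Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, \emph{Math. Res. Lett.} 2 (1995), 27--38.
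\end{thebibliography}

\end{document}
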